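# Three-dimensional Ising models – Rigorous Bounds for the Critical Temperature and Spontaneous Magnetization of the Diamond Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

An infrared bound is proved for the Ising model on the diamond lattice, where no mirror plane bisects a bond and the usual proof does not apply. The correlations of this model are also shown to lie between those of two face-centered cubic models with explicit couplings. Together these results give $J/kT_c\le 0.3925$, about 6% above the simulation value, and rigorous bounds for the spontaneous magnetization. No computer calculation is needed.

## 1. Introduction

The critical temperature and the spontaneous magnetization $M_0$ of the square-lattice Ising model are known exactly from the work of Onsager [1] and Yang [2]. Vismaya and Sangaranarayanan [3] proposed equations of the same shape for four three-dimensional lattices. Their equations are heuristic, with constants chosen to match simulations.

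Rigorous information on $K_c=J/kT_c$ is uneven. For the simple cubic lattice, the infrared bound of Fröhlich, Simon and Spencer [4] gives $K_c\le0.2528$, and Qiu [5] recently proved $0.2164<K_c<0.2294$. Both upper bounds use reflections in planes that bisect bonds. The diamond lattice has no such planes, and I know of no earlier infrared bound for it. Its honeycomb subgraph gives only $K_c\le\frac12\ln(2+\sqrt3)\approx0.6585$, while simulation gives $0.36972$ [3,6].

This paper closes most of that gap, and replaces the postulated equations for the diamond lattice by proved inequalities.

## 2. Equation for the critical temperature

### Notation and statement

Let $\mathcal L=\{x\in\mathbb Z^3:x_1+x_2+x_3\text{ even}\}$ be the face-centered cubic (fcc) lattice. Every fcc bond lies in exactly one of the tetrahedra

$$T_x=x+\{(0,0,0),(1,1,0),(1,0,1),(0,1,1)\},\qquad x\in\mathcal L .$$

The diamond lattice is obtained by joining a new site at the center of each $T_x$ to its four vertices. For the spins $\sigma_1,\dots,\sigma_4$ of a tetrahedron, put

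$$h=\sum_i\sigma_i,\qquad e=\sum_{i<j}\sigma_i\sigma_j,\qquad P=\sigma_1\sigma_2\sigma_3\sigma_4 .$$

The fcc model with coupling $\kappa$ gives each tetrahedron the weight $\exp(\kappa e)$. After summing over the centers, the diamond model with coupling $K=J/kT$ gives it the weight $\cosh Kh$. Comparing the cases $|h|=0,2,4$ shows that $\cosh Kh\propto\exp(J_2e+J_4P)$, where

$$J_2(K)=\tfrac18\ln\cosh4K,\qquad J_4(K)=J_2(K)-\tfrac12\ln\cosh2K\le0. \tag{1}$$

Let $G(x)=\langle\sigma_0\sigma_x\rangle$, $x\in\mathcal L$, be the correlation in the infinite-volume free state, and let $G_1$ be its value on an fcc bond. By Griffiths' inequalities this state exists and is invariant under the lattice symmetries. For $K<K_c$ one has $\sum_xG(x)<\infty$ [7,8].

Let $L$ be the fcc Laplacian, with kernel $12$ at the origin and $-1$ at the twelve neighbours. Its Fourier transform is

$$L(p)=12-4(\cos p_1\cos p_2+\cos p_1\cos p_3+\cos p_2\cos p_3)\in[0,16].$$

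With $\int$ denoting the average over $[-\pi,\pi]^3$, Watson's integral [9] is

$$W=\int\frac{12}{L(p)}=1.3446611\ldots$$

Define

$$g(K)=\tfrac13\left[\left(\tfrac43W-1\right)\coth^22K-1\right].$$

**Theorem 1.** *On the diamond lattice, every $K<K_c$ with $g(K)\le1$ satisfies*

$$J_2(K)+g(K)J_4(K)\le\tfrac14\ln\left(1+\tfrac25W\right). \tag{2}$$

*In particular, $K_c\le0.3925$.*

**Table 1: Upper bounds for the critical coupling of the diamond lattice**

| Method | $J/kT_c$ |
|---|---|
| honeycomb subgraph | $\le0.6585$ |
| infrared bound alone, Eq. (6) | $\le0.4050$ |
| Theorem 1 | $\le0.3925$ |
| simulation [3,6] | $0.36972$ |

### The infrared bound

**Lemma 1.** *Suppose that $\sum_xG(x)<\infty$. Then $\widehat G(p)\le D/L(p)$ whenever $L(p)\ne0$, where*

$$D=4\coth^22K\quad\text{(diamond)},\qquad D=\frac4{e^{4\kappa}-1}+2(1-G_1)\quad\text{(fcc)}. \tag{3}$$

*Proof.* Put $q=L*L*G-DL$. This kernel is summable and $\hat q=L^2\widehat G-DL$, so it suffices to prove $\hat q\le0$.

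*Step 1: $q$ is reflection positive.* Let $n=(1,-1,0)$, and call $n\cdot x$ the layer of $x$. Let $\theta$ exchange $x_1$ and $x_2$. We show that every finitely supported real $f$ on the positive layers satisfies

$$\sum_{x,y}f(x)f(y)\,q(x-\theta y)\ge0. \tag{4}$$

A tetrahedron that crosses layer $0$ has two vertices in that layer, one vertex $u$ in layer $1$, and the vertex $\theta u=u-n$. Each site of layer $1$ belongs to exactly one crossing tetrahedron. All other tetrahedra lie in one of the two closed half-spaces.

Put $S(f)=\sum_x(L*f)(x)\sigma_x$. The only bonds between positive and negative layers are $\{u,\theta u\}$. Hence

$$S(f)=X-\sum_uf(u)\sigma_{\theta u},\qquad S(f\circ\theta)=\theta X-\sum_uf(u)\sigma_u,$$

where $u$ runs over layer $1$ and $X$ depends only on the nonnegative layers. For the same reason, the left side of (4) equals

$$\langle S(f)S(f\circ\theta)\rangle+D\sum_uf(u)^2 .$$

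Work in a large finite $\theta$-invariant family of tetrahedra, and fix the spins of layer $0$. As a function of $(\sigma_u,\sigma_{\theta u})$, the weight of a crossing tetrahedron is a matrix

$$w_u=\begin{pmatrix}a&b\\ b&d\end{pmatrix},\qquad \Delta=ad-b^2 .$$

Let $\sigma_3,\sigma_4$ be its two spins in layer $0$. For diamond, $b=\cosh K(\sigma_3+\sigma_4)$ and $\Delta=\sinh^22K$. For fcc, $\Delta/b^2=e^{4\kappa}-1$. In both cases $\mathcal W=\bigotimes_uw_u$ is positive definite.

Let $Z_u$ be multiplication by $\sigma_u$. Multiply the weights of the tetrahedra in the positive half-space, and sum over all spins in positive layers except those at the vertices $u$ of the crossing tetrahedra. This defines a vector $A$. Define $B$ in the same way with the factor $X$ inserted. The unnormalized expectation of $S(f)S(f\circ\theta)$ is

$$B^T\mathcal WB-2\sum_vf(v)B^TZ_v\mathcal WA+\sum_{u,v}f(u)f(v)A^TZ_v\mathcal WZ_uA .$$

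Compare this with $\psi^T\mathcal W\psi\ge0$, where

$$\psi=B-\sum_vf(v)\,\mathcal W^{-1}Z_v\mathcal WA .$$

For $u\neq v$, the tensor product structure gives $\mathcal WZ_u\mathcal W^{-1}Z_v\mathcal W=Z_v\mathcal WZ_u$. The two expressions therefore differ only in the terms $u=v$. For these, multiplication of $2\times2$ matrices gives

$$(wZw^{-1}Zw-ZwZ)(\sigma,\sigma')=w(\sigma,\sigma')\left[\frac{4b^2}\Delta+2(1-\sigma\sigma')\right].$$

Write $D_u$ for the bracket evaluated at $(\sigma_u,\sigma_{\theta u})$. Summing over the spins of layer $0$ and passing to infinite volume, we obtain

$$\langle S(f)S(f\circ\theta)\rangle+\sum_uf(u)^2\langle D_u\rangle\ge0 .$$

For fcc, $\langle D_u\rangle$ is the constant in (3). For diamond, $b^2=1+\frac12(1+\sigma_3\sigma_4)\sinh^22K$, so

$$\langle D_u\rangle=\frac4{\sinh^22K}+2(1+G_1)+2(1-G_1)=4\coth^22K .$$

This proves (4). The kernel $q(x-\theta y)$ is real and symmetric in $x,y$, so (4) extends to complex $f$ as a Hermitian inequality.

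*Step 2: convexity along lines.* Fix $p$ with $p\cdot n=0$, and put

$$q_k=\sum_{x:\,n\cdot x=k}q(x)e^{ip\cdot x}.$$

Invariance under $\theta$ and under $x\mapsto-x$ shows that $q_k=q_{-k}$ is real. Apply (4) to $f(x)=c_{n\cdot x}e^{ip\cdot x}$, cut off to a large region in the directions perpendicular to $n$. Divide by the area of the region and let it grow. This gives $\sum_{j,k\ge1}c_jc_kq_{j+k}\ge0$ for every finite real sequence $c$.

By Hamburger's moment theorem, there is a positive measure $\mu$ with $q_{k+2}=\int\lambda^k\,d\mu(\lambda)$ for $k\ge0$. Since $(q_k)$ is summable, $\mu$ is carried by $(-1,1)$ and $\int(1-\lambda^2)^{-1}d\mu<\infty$. With $y=\cos s$, summing the geometric series gives

$$\hat q(p+sn)=q_0+2q_1y+2\int\frac{2y^2-1-\lambda y}{1+\lambda^2-2\lambda y}\,d\mu(\lambda).$$

The second $y$-derivative of the integrand is

$$\frac{4(1-\lambda^2)}{(1+\lambda^2-2\lambda y)^{3}}>0 .$$

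Thus $\hat q(p+sn)$ is a convex function of $\cos s$. By symmetry, the same holds for every fcc bond vector $n$.

*Step 3: the maximum of $\hat q$.* The function $\hat q$ is continuous and periodic. Let $p^*\in\mathbb R^3$ be a maximizer of smallest Euclidean norm.

Suppose that $p^*\cdot n\notin2\pi\mathbb Z$ for some bond vector $n$. Write $p^*=p+sn$ with $p\cdot n=0$. Then $p^*\cdot n=2s$, so $|\cos s|<1$. A convex function with an interior maximum is constant. Hence $p$ is also a maximizer, and $|p|<|p^*|$, a contradiction.

Therefore $p^*\cdot n\in2\pi\mathbb Z$ for all bond vectors. This gives $L(p^*)=0$, and so $\max\hat q=0$. ∎

### Consequences of the sum rules

We have $\int\widehat G=1$ and $\int L\widehat G=12(1-G_1)$. By Lemma 1 and $L\le16$,

$$\frac{DW}{12}-1=\int\frac{D-L\widehat G}{L}\ \ge\ \frac{D-12(1-G_1)}{16}\ \ge\ 0. \tag{5}$$

For the diamond lattice with $K<K_c$, this says that

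$$\tanh^22K\le W/3\qquad\text{and}\qquad G_1\le g(K). \tag{6}$$

The first inequality already gives $K_c\le0.4050$.

For fcc, the last inequality in (5) gives $1-G_1\le\frac25(e^{4\kappa}-1)^{-1}$, and hence $D\le\frac{24}5(e^{4\kappa}-1)^{-1}$. Since $DW\ge12$,

$$\sum_xG(x)<\infty\quad\Longrightarrow\quad\kappa\le\tfrac14\ln\left(1+\tfrac25W\right)<0.10760. \tag{7}$$

### Comparison with the fcc lattice

The next inequality allows the negative coupling $J_4$ in (1) to be exchanged for a pair coupling. Write $\langle F;F'\rangle=\langle FF'\rangle-\langle F\rangle\langle F'\rangle$.

**Lemma 2.** *In a finite zero-field Ising ferromagnet with pair interactions, let $1,2,3,4$ be distinct sites, and let $u,v$ be any sites. Then*

$$\langle\sigma_u\sigma_v;\sigma_1\sigma_2\sigma_3\sigma_4\rangle\le\sum_{i<l}\langle\sigma_j\sigma_k\rangle\,\langle\sigma_u\sigma_v;\sigma_i\sigma_l\rangle, \tag{8}$$

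*where $\{j,k\}$ is the complement of $\{i,l\}$ in $\{1,2,3,4\}$.*

*Proof.* Replacing $u$ and $v$ by new pendant sites attached to them multiplies both sides by the same positive constant. We may therefore assume that the six sites are distinct.

We use random currents [10]. Let $\nu_B$ be the measure on pairs of currents with source sets $B$ and $\varnothing$, divided by the square of the sourceless partition function $Z$. Its total mass is $\langle\sigma_B\rangle$. Connections and clusters refer to the sum of the two currents. The switching lemma states that

$$\langle\sigma_x\sigma_y\rangle\langle\sigma_B\rangle=\nu_{B\triangle\{x,y\}}(x\leftrightarrow y). \tag{9}$$

Thus the left side of (8) equals $\nu_{\{u,v,1,2,3,4\}}(u\not\leftrightarrow v)$.

Each cluster contains an even number of sources. On this event, the clusters of $u$ and $v$ therefore contain $(1,1)$, $(3,1)$ or $(1,3)$ of the four numbered sites. Call the corresponding masses $\alpha$, $\beta_u$ and $\beta_v$.

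For a set $C$ containing $v$ and $l$, consider the pairs of currents inside $C$ that have sources $\{v,l\}$ and $\varnothing$ and whose sum connects $C$. Let $\omega_l(C)$ be their total weight multiplied by $(Z_{C^c}/Z)^2$. Conditioning on the cluster of $v$ gives

$$\alpha+\beta_u=\sum_l\sum_C\omega_l(C)\,\langle\sigma_u\sigma_i\sigma_j\sigma_k\rangle_{C^c},\qquad \beta_u=\sum_l\sum_C\omega_l(C)\,Q_{C^c}.$$

Here $\{i,j,k\}$ is the complement of $l$, and $C$ avoids $u,i,j,k$. The quantity $Q_{C^c}$ is the $\nu_{\{u,i,j,k\}}$-mass, in the graph induced on $C^c$, of the event that all four sources are connected.

The site $u$ is connected to exactly one or all three of $i,j,k$. So (9) gives, in $C^c$,

$$\langle\sigma_u\sigma_i\sigma_j\sigma_k\rangle+2Q=\sum_{i\ne l}\langle\sigma_u\sigma_i\rangle\langle\sigma_j\sigma_k\rangle .$$

By Griffiths' inequality, $\langle\sigma_j\sigma_k\rangle_{C^c}\le\langle\sigma_j\sigma_k\rangle$. Dropping the requirement that $C$ avoid $j$ and $k$, we get

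$$\alpha+3\beta_u\le\sum_l\sum_{i\neq l}\langle\sigma_j\sigma_k\rangle\;\nu_{\{u,v,i,l\}}(v\leftrightarrow l,\ u\not\leftrightarrow v).$$

By (9), the two masses indexed by $(i,l)$ and $(l,i)$ add up to $\langle\sigma_u\sigma_v;\sigma_i\sigma_l\rangle$. Hence $\alpha+3\beta_u$ is at most the right side of (8). By symmetry, so is $\alpha+3\beta_v$. The average of these two quantities is at least $\alpha+\beta_u+\beta_v$. ∎

**Lemma 3.** *Let $K>0$ and $G_1\le g\le1$, where $G_1$ refers to the diamond model at coupling $K$. Then, for every $x\in\mathcal L$,*

$$G^{\rm fcc}_{J_2(K)+gJ_4(K)}(x)\ \le\ G^{\rm dia}_K(x)\ \le\ G^{\rm fcc}_{J_2(K)}(x). \tag{10}$$

*Proof.* For $g\in[0,1]$ put $F=J_2+gJ_4$. Then

$$J_4'(t)=\tfrac12\tanh4t-\tanh2t\le0,\qquad F'(t)=\tfrac{1+g}2\tanh4t-g\tanh2t\ge0 .$$

On a finite family of tetrahedra, use the weights

$$\cosh(th)\,\exp\big[(F(K)-F(t))\,e\big],\qquad0\le t\le K .$$

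With the centers restored, these are ferromagnets with pair interactions. At $t=K$ we have the diamond model, and at $t=0$ the fcc model with coupling $F(K)$. By (1), for $u,v\in\mathcal L$,

$$\frac d{dt}\langle\sigma_u\sigma_v\rangle_t=J_4'(t)\sum_T\Big[\langle\sigma_u\sigma_v;P_T\rangle_t-g\,\langle\sigma_u\sigma_v;e_T\rangle_t\Big]. \tag{11}$$

For $g=0$, Griffiths' second inequality makes (11) nonpositive. This proves the upper bound.

Now let $g>G_1$, and let $m(t)$ be the largest correlation between two distinct vertices of a common tetrahedron. By Griffiths' inequality, $m(K)\le G_1$. Whenever $m(t)\le g$, Lemma 2 makes (11) nonnegative for all $u,v$.

Let $t_0$ be the infimum of the $t$ for which $m<g$ on $[t,K]$. All pair correlations on $\mathcal L$ are nondecreasing on $[t_0,K]$, so $m(t_0)\le G_1<g$. Continuity forces $t_0=0$. This proves the lower bound in finite volume.

The case $g=G_1<1$ follows by continuity. Letting the volume grow completes the proof. ∎

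*Proof of Theorem 1.* Let $K<K_c$ and $g(K)\le1$. By (6), Lemma 3 applies with $g=g(K)$. The fcc model with coupling $J_2+g(K)J_4$ then has summable correlations, and (7) gives (2).

At $K=0.3925$ we have $\sinh^22K=0.753673\ldots$, which gives

$$g(K)<0.2817,\qquad J_2>0.114903,\qquad J_4>-0.025526 .$$

The left side of (2) therefore exceeds $0.10771$, while the right side is below $0.10760$. So $0.3925$ is not smaller than $K_c$. ∎

## 3. Equation for the spontaneous magnetization

The equations of [3] make the magnetization curves of the diamond and fcc lattices identical after a linear rescaling of $K$. The first inequality below is a rigorous form of such a correspondence.

**Theorem 2.** *For every $K>0$ and every $g\in[G_1,1]$,*

$$M_0^{\rm fcc}\big(J_2(K)+gJ_4(K)\big)\ \le\ M_0^{\rm dia}(K)\ \le\ M_0^{\rm fcc}\big(J_2(K)\big). \tag{12}$$

*Moreover, for $K\ge0.3925$,*

$$M_0^{\rm dia}(K)\ge\left[1-\left(\frac{0.3925}K\right)^2\right]^{1/2}. \tag{13}$$

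*Proof.* On an amenable transitive graph, the free state is the average of the plus and minus states [11]. These two states are mixing, so $G(x)\to M_0^2$ as $|x|\to\infty$ on both lattices. Taking this limit in (10) gives (12).

On a transitive graph, $M_0\ge[1-(K_c/K)^2]^{1/2}$ for $K\ge K_c$ [8]. Together with Theorem 1, this gives (13). ∎

## 4. Results and Discussion

The bound $K_c\le0.3925$ exceeds the simulation value by 6.2%, compared with 78% for the honeycomb bound. It is also below $W/3=0.448$, the non-rigorous reaction-field estimate for the diamond lattice [12]. That estimate is the value the classical infrared bound would give if it were available here.

Equations (6) and (12) tie together two of the critical couplings tabulated in [3]. Inserting the simulation value $0.102065$ for fcc places the diamond value between $0.364$ and $0.381$, in agreement with $0.36972$. This check is not used in the proofs.

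The closest earlier work is Qiu's [5]. For the simple cubic lattice he obtained an infrared constant containing the nearest-neighbour correlation, and deduced $e^{4K_c}<1+W_{\rm sc}$, where $W_{\rm sc}$ is the simple cubic Watson integral. The fcc case of (3), and the bound (7), are the direct analogues.

The other ingredients also have precedents:

- Reflection positivity through planes of sites is treated in [13].
- The moment representation in Step 2 is standard; see [14].
- Summing out the center of a star goes back at least to Fisher [15].
- Lemma 2 is a truncated relative of Lebowitz's inequality [16], of the kind that underlies Hartree bounds for $\varphi^4$ models.
- Exchanging one parameter for another through a differential inequality is in the spirit of Aizenman and Grimmett [17].

To my knowledge, the infrared bound for the diamond lattice, the lower bound in (10) and the resulting bound on $K_c$ are new.

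The results have clear limits. They are inequalities, and they do not determine the critical exponent. They do not improve the simple cubic bounds of [5]. The proof of Lemma 1 does not cover the body-centered cubic lattice, because there the matrix that replaces $w_u$ is singular. Finally, the diamond equation of [3] cannot be exact: it gives $1-M_0$ of order $e^{-3.65K}$ for large $K$, whereas the low-temperature expansion gives $1-M_0\sim2e^{-8K}$.

## 5. Summary

The diamond-lattice Ising model satisfies an infrared bound with the explicit constant $4\coth^22K$. Its correlations and spontaneous magnetization lie between those of two fcc models. It follows that $J/kT_c\le0.3925$, and that the spontaneous magnetization obeys the explicit lower bound (13).
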